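\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\N}{{\cal N}}
\newcommand{\X}{{\cal X}}
\newcommand{\by}[1]{\xrightarrow{#1}}
\newcommand{\iv}[1]{\llbracket #1 \rrbracket}
\newcommand{\size}{\|\N\|}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\pagestyle{headings}

\title{On Negotiation with Leaders:\\ The Complexity of Weak Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the cost of analyzing the weakly deterministic negotiations of Esparza and Desel. It is governed by the number $k$ of {\em leaders}, the deterministic agents that resolve the choices of the $u$ nondeterministic agents. We summarize every sound negotiation with $n$ atoms, cyclic or not, in time $n^k k^{4u}$ times a polynomial, and acyclic ones in time $n^k$ times a polynomial. Deterministic negotiations, for which a polynomial algorithm was known, are the case $k=1$, $u=0$. Unconditional lower bounds of $\Omega(n^k)$ and $k^u$ on the size of symbolic summaries show that both factors are needed. Soundness is polynomial for every fixed $k$, and PSPACE-complete in general.
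\end{abstract}

\section{Introduction}

Negotiations \cite{ED13} describe distributed systems whose agents repeatedly meet in groups and agree on an outcome. Each meeting, or {\em atom}, transforms the internal states of its parties, and its outcome tells each party which atoms it may attend next. The {\em soundness} problem asks whether every atom can occur and every execution can be completed. The {\em summarization} problem asks for a single atom with the same input/output behavior as the whole negotiation. The state space is exponential, and so one looks for classes in which these problems can be solved without constructing it.

Esparza and Desel \cite{ED13} proposed two classes. In a {\em deterministic} negotiation every agent has only one next atom. In a {\em weakly deterministic} one an agent may be ready for several, provided that some deterministic agent takes part in all of them, and so decides which one occurs. They gave reduction rules that summarize every sound, acyclic, weakly deterministic negotiation, proved a polynomial bound in the deterministic case, and left the complexity of the weakly deterministic case open.

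The polynomial bound was later extended to cyclic deterministic negotiations \cite{ED14,DEH,EMW}. For weakly deterministic negotiations, soundness was shown to be polynomial in the acyclic case and co-NP-hard in the cyclic one \cite{EKMW}. To our knowledge, two questions remained. Can these negotiations be summarized in polynomial time? And where between co-NP and PSPACE does their soundness problem lie?

We answer both. Call a set of deterministic agents a set of {\em leaders} if its members suffice to resolve all nondeterministic choices. Consider a weakly deterministic negotiation with $n$ atoms, $k$ leaders and $u$ nondeterministic agents. It may have any number of further deterministic agents.

\begin{itemize}
\item If it is sound, a summary can be computed in time $n^k k^{4u}\cdot\poly$, and in time $n^k\cdot\poly$ if it is acyclic (Theorem \ref{thm:sum}). The degree of the polynomial does not depend on $k$ or $u$. In particular, summarization is polynomial for all negotiations with one leader, a class that properly contains the deterministic ones, and for acyclic negotiations with any fixed number of leaders.
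\item Both factors are necessary. A summary built by union, concatenation and iteration may need $\Omega(n^k)$ operations for acyclic negotiations with $u=1$, and $k^u$ operations for cyclic ones (Theorem \ref{thm:lower}). So the rules of \cite{ED13} need exponentially many applications under every strategy. For explicitly given transformers the problem is NP-hard with three internal states (Theorem~\ref{thm:np}).
\item Soundness is decidable in polynomial time for every fixed $k$, whatever the value of $u$ (Theorem \ref{thm:sound}). For unbounded $k$ it is PSPACE-complete (Theorem~\ref{thm:pspace}), as for arbitrary negotiations.
\end{itemize}

The algorithms rest on one structural fact. Stop the leaders of a sound negotiation, and let the other agents proceed as far as they can. Then the positions of the leaders determine the positions of all deterministic agents. All that is left to know about a nondeterministic agent is which leader it is waiting for.

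Sections \ref{sec:syn} and \ref{sec:prob} recall the model and the two problems. Section \ref{sec:stable} proves the structural fact, and Section \ref{sec:alg} derives the algorithms. Section \ref{sec:lower} contains the lower bounds. Section \ref{sec:conc} concludes and discusses related work.

\section{Negotiations: Syntax and Semantics}
\label{sec:syn}

Let $A$ be a finite set of {\em agents}.

\begin{definition}
A {\em negotiation} $\N=(N,n_0,n_f,\X)$ has a finite set $N$ of {\em atoms}, among them an initial atom $n_0$ and a final atom $n_f$. Each atom $n$ has a nonempty set $P_n\subseteq A$ of {\em parties} and a finite nonempty set $R_n$ of {\em outcomes}, and $P_{n_0}=P_{n_f}=A$. For $a\in P_n$ and $r\in R_n$, $\X(n,a,r)$ is a set of atoms having $a$ as a party. It is empty exactly when $n=n_f$. These sets are the {\em targets} of $a$.
\end{definition}

The {\em graph} of $\N$ has an edge from $n$ to every atom of every $\X(n,a,r)$, and $\N$ is {\em acyclic} if this graph is. We write $\size$ for the length of the description of $\N$, and $\poly$ for a polynomial in $\size$ of fixed degree. For agents $a,b$, the set of atoms with both $a$ and $b$ as parties is $N_{a,b}$.

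\subsection{Semantics}

A {\em marking} $x$ assigns a set of atoms to every agent. Agent $a$ is {\em ready for} $n$ if $n\in x(a)$, and {\em waits for} $n$ if $x(a)=\{n\}$. The initial marking $x_0$ assigns $\{n_0\}$ to all agents, and the final marking $x_f$ assigns $\emptyset$. An atom is {\em enabled} if all its parties are ready for it.

A {\em letter} is a pair $(n,r)$ with $r\in R_n$; its parties are those of $n$. If $x$ enables $n$, then $(n,r)$ can occur, and it replaces $x(a)$ by $\X(n,a,r)$ for every $a\in P_n$. We write $x\by{\sigma}y$ if the letters of the word $\sigma$ can occur in succession and lead from $x$ to $y$. Then $\sigma$ is an {\em occurrence sequence} from $x$. If $x=x_0$, then $\sigma$ is {\em initial} and $y$ is {\em reachable}. If moreover $y=x_f$, then $\sigma$ is a {\em large step}. A {\em deadlock} is a marking other than $x_f$ that enables no atom.

Let $\sigma|_a$ be the subsequence of the letters of $\sigma$ with party $a$. A word of such letters is an {\em $a$-path} if every letter $(n,r)$ but the last is followed by a letter whose atom lies in $\X(n,a,r)$. Clearly, $\sigma$ is an occurrence sequence from $x$ iff every $\sigma|_a$ is an $a$-path that is empty or starts in $x(a)$. We write $\sigma\sim\sigma'$, and call the words {\em equivalent}, if $\sigma|_a=\sigma'|_a$ for all $a$. This holds iff $\sigma'$ is obtained from $\sigma$ by swapping adjacent letters without a common party \cite{DR}.

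\subsection{Weak determinism and leaders}

An agent is {\em deterministic} if all its nonempty targets are singletons. Let $D$ be the set of deterministic agents, $U=A\setminus D$ and $u=|U|$. The negotiation is {\em deterministic} if $U=\emptyset$, and {\em weakly deterministic} if the atoms of every target have a common party in $D$.

From now on $\N$ is weakly deterministic. An atom without a deterministic party differs from $n_0$ and lies in no target. It can never occur, which makes $\N$ unsound, and so we assume that there is no such atom. Deleting the agents of $U$ then yields a deterministic negotiation $\N_D$.

\begin{definition}
A nonempty set $K\subseteq D$ is a set of {\em leaders} if the atoms of every target with two or more elements have a common party in $K$.
\end{definition}

The set $D$ always qualifies. In a deterministic negotiation any single agent does, and in the ping-pong negotiation of \cite{ED13} Daughter does. We fix a set $K$ of $k$ leaders. If none is given, a smallest one can be found in time $|A|^k\cdot\poly$.

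\begin{lemma}
\label{lem:persist}
Let a reachable marking $x$ enable $n$, and let $x\by{\sigma}y$. If $y$ does not enable $n$, then $\sigma\sim(n,r)\,\sigma'$ for some $r$ and $\sigma'$.
\end{lemma}
\begin{proof}
Some letter of $\sigma$ shares a party $a$ with $n$; let $(m,r)$ be the first. Just before it, both $n$ and $m$ are enabled, and both lie in the current set of $a$. So they have a common deterministic party, which is ready for only one atom. Hence $m=n$, and the letter can be moved to the front. \qed
\end{proof}

\section{Analysis Problems}
\label{sec:prob}

\begin{definition}
$\N$ is {\em sound} if {\em (a)} each atom is enabled at some reachable marking, and {\em (b)} each initial occurrence sequence is a prefix of a large step.
\end{definition}

Assume (b). If $n$ can be enabled and $\X(n,d,r)=\{m\}$ for some $d\in D$, then $m$ can be enabled too, because it occurs in every completion after $(n,r)$. Conversely, an atom that occurs lies on the path of one of its deterministic parties. So, under (b), condition (a) just says that all atoms are reachable from $n_0$ in the graph of $\N_D$.

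Agents have internal states, and every letter has a {\em transformer}, a left-total relation that reads and changes only the states of its parties. A word denotes the composition of the transformers of its letters, and a set of words denotes the union of these compositions. Let $L_r$ be the set of large steps ending with $(n_f,r)$. The {\em summary} of a sound negotiation consists of the relations denoted by the sets $L_r$, for $r\in R_{n_f}$.

Reduction rules compute these relations without inspecting the transformers. What they produce is a regular expression with shared subexpressions.

\begin{definition}
A {\em circuit} is an acyclic network of gates. Input gates carry a letter, $\varepsilon$ or $\emptyset$. The other gates compute a binary union, a binary concatenation, or a star. So every gate has a language. A {\em summary circuit} for $\N$ has, for each $r\in R_{n_f}$, a gate whose language equals $L_r$ up to $\sim$.
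\end{definition}

Equivalent words denote the same relation, and so a summary circuit evaluates to the summary for every choice of transformers. Conversely, every circuit with this property is a summary circuit. To see this, take words as internal states, and let each letter append itself to the states of its parties. Starting from empty words, $\sigma$ then produces the tuple of all $\sigma|_a$.

We use two results on deterministic negotiations. The first is obtained in \cite{DEH} by polynomially many applications of the merge, shortcut and iteration rules. These rules introduce unions, concatenations and stars, respectively.

\begin{proposition}[\cite{DEH}]
\label{prop:det}
There is a polynomial algorithm that decides whether a deterministic negotiation is sound and, if so, computes a summary circuit.
\end{proposition}

\begin{proposition}[\cite{ED14}, in the form of {\cite[Section 3]{EKMW}}]
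\label{prop:dom}
In the graph of a sound deterministic negotiation, every closed path, simple or not, has an atom $n$ such that $P_m\subseteq P_n$ for all atoms $m$ of the path.
\end{proposition}

The rules alone cannot handle cyclic weakly deterministic negotiations, even with one leader. Let a deterministic agent $d$ repeat the atoms $m\,m'$ until an outcome of $m'$ sends it to $n_f$. Let $P_m=\{d,p\}$ and $P_{m'}=\{d,p'\}$, where $p$ is always ready for $m$ and $n_f$, and $p'$ for $m'$ and $n_f$. This negotiation is sound. The shortcut rule only lets an atom absorb another one whose parties are among its own, so it only applies to outcomes of $n_0$. Hence $d$ never gets the self-loop that the iteration rule requires, and no star is ever produced. But a summary circuit needs one. Our algorithm will therefore use the rules as a subroutine.

\section{Stable Markings}
\label{sec:stable}

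\begin{definition}
An atom is {\em led} if one of its parties is a leader, and {\em inner} otherwise. A target is {\em led} if it is nonempty and all its atoms are led. A marking is {\em stable} if it enables no inner atom. The {\em position} of a reachable marking $x\neq x_f$ is the map $\kappa\colon K\to N$ with $x(\ell)=\{\kappa(\ell)\}$.
\end{definition}

The atoms $n_0$ and $n_f$ are led. A target that contains an inner atom is a singleton. Sequences of inner letters do not change the position.

\subsection{Widenings}

We need to forget part of what the nondeterministic agents know. A {\em widening} $\N'$ of $\N$ is obtained by replacing some led targets of agents of $U$ by larger led targets. The sets $D$, $U$ and $K$ always refer to $\N$. Initial occurrence sequences of $\N$ are also sequences of $\N'$, and those of $\N'$ are sequences of $\N_D$. Besides $\N$ itself, we use the following widenings.

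\begin{itemize}
\item In $\widehat\N$, every led target $Y$ of every $p\in U$ is replaced by $N_{p,\ell}$, where $\ell$ is a leader that takes part in all atoms of $Y$.
\item In $\N^W$, for $W\subseteq U$, every led target of every $p\in U\setminus W$ is replaced by the set of all led atoms with party $p$.
\end{itemize}

An agent is {\em guided} in $\N'$ if the atoms of each of its targets in $\N'$ have a common party in $D$. All agents are guided in $\widehat\N$, and those of $D\cup W$ are guided in $\N^W$.

A {\em port} is a pair $(m,a)$ with $a\in P_m$. It is {\em plain} if $a\in D$ or $m$ is inner. In that case, in any widening, $a$ is ready for $m$ only if it waits for $m$. Given a plain port $(m,a)$ and a word $w$, let $\Delta(w)$ be the number of letters $(n,r)$ of $w$ with $\X(n,a,r)=\{m\}$, minus the number of letters of $w$ with atom $m$. Write $\iv{\cdot}$ for the truth value, $0$ or $1$, of a statement. By induction on $w$, in every widening
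\begin{equation}
\label{eq:count}
x_0\by{w}x \quad\text{implies}\quad \iv{x(a)=\{m\}}=\iv{m=n_0}+\Delta(w).
\end{equation}

The first lemma says that in a sound negotiation the nondeterministic agents may delay the deterministic ones, but cannot restrict their choices.

\begin{lemma}
\label{lem:complete}
Let $\N$ be sound. For every initial occurrence sequence $\sigma$ of $\N_D$ there are a word $\tau$ and a large step $\rho$ of $\N$ such that $(\sigma\tau)|_d=\rho|_d$ for all $d\in D$. In particular, $\N_D$ is sound, and each of its large steps is a permutation of a large step of $\N$.
\end{lemma}
\begin{proof}
We prove a more general claim by induction on $|\sigma|$. Let $x$ be reachable in $\N$, and let $\sigma$ be an occurrence sequence of $\N_D$ from the restriction of $x$ to $D$. Then there are $\tau$ and $\rho$ with $x\by{\rho}x_f$ and $(\sigma\tau)|_d=\rho|_d$ for all $d\in D$.

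For empty $\sigma$ this is soundness. Otherwise, let $B$ be the set of deterministic agents that take part in $\sigma$. Take a sequence of $\N$ from $x$ to $x_f$, and let $\pi$ be its longest prefix in which no agent of $B$ takes part. Let $m$ be the atom that follows $\pi$. Some agent of $B$ waits for $m$ at $x$, and so $m$ occurs in $\sigma$. Hence all deterministic parties of $m$ belong to $B$, and all of them wait for $m$ at $x$.

Let $(m,r)$ be the first occurrence of $m$ in $\sigma$, and let $\sigma'$ be $\sigma$ without it. This letter comes first in $\sigma|_d$ for every deterministic party $d$ of $m$. So $\N_D$ can execute $\sigma'$ from the marking $x'$ given by $x\by{\pi\,(m,r)}x'$. The induction hypothesis yields $\tau'$ and $\rho'$ for $x'$ and $\sigma'$. Take $\tau=\pi\tau'$ and $\rho=\pi\,(m,r)\,\rho'$. The projections agree for $d\in B$ because $\pi|_d$ is empty, and for $d\notin B$ because $\sigma|_d$ is empty.

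The last statement follows since every letter has a deterministic party. \qed
\end{proof}

\begin{lemma}
\label{lem:guided}
Let $\N$ be sound, and let $x_0\by{\sigma}x$ in a widening $\N'$.
\begin{itemize}
\item[(1)] If $a$ is guided in $\N'$, then $\sigma|_a$ is an $a$-path of $\N$. In particular, $\widehat\N$ and $\N$ have the same initial occurrence sequences.
\item[(2)] If $x$ is stable and not final, then there is a led atom for which all its guided parties are ready at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\rho$ from Lemma \ref{lem:complete}. So $\sigma|_d$ is a prefix of $\rho|_d$ for all $d\in D$.

(1) We show that $\sigma|_a$ is a prefix of $\rho|_a$. Let $\alpha$ be their longest common prefix, and assume that $\sigma|_a$ continues with a letter $e$. Then $\alpha$ does not end with $n_f$, and so $\rho|_a$ continues with a letter $e'\neq e$. The atoms of $e$ and $e'$ both equal $n_0$, or both lie in the same target of $a$ in $\N'$. So they have a common party $d\in D$. The words $(\sigma|_d)|_a$ and $(\rho|_d)|_a$ start with $(\alpha|_d)\,e$ and $(\alpha|_d)\,e'$, respectively. Since the first word is a prefix of the second, we get $e=e'$, a contradiction.

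(2) Call the $j$-th occurrence of an atom in $\rho$ {\em matched} if the atom occurs at least $j$ times in $\sigma$. For guided $a$, the matched letters of $\rho|_a$ are exactly those of the prefix $\sigma|_a$. The last letter of $\rho$ is not matched. Write $\rho=\rho'\,(m,r)\,\rho''$, where $(m,r)$ is the first letter that is not matched. Every guided party $a$ of $m$ satisfies $\sigma|_a=\rho'|_a$, and so it is ready for $m$ at $x$.

It remains to show that $m$ is led. Assume that it is inner. For every $d\in D$, the word $\rho'|_d$ is a prefix of $\sigma|_d$. So every letter occurs in $\sigma$ at least as often as in $\rho'$, while the atom $m$ occurs equally often in both. Hence $\Delta(\sigma)\geq\Delta(\rho')$ for all ports of $m$. Since $m$ is enabled after $\rho'$, by (\ref{eq:count}) it is enabled at $x$. This contradicts stability. \qed
\end{proof}

\subsection{The leaders determine the rest}

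An {\em exit strategy} selects an outcome $s(n)$ and a natural number $\rk(n)$ for every atom $n$, such that $\X(n,a,s(n))=\{m\}$ implies $\rk(m)<\rk(n)$. In a sequence that uses only selected outcomes, the rank decreases along the path of every deterministic agent, and so no atom occurs twice. Therefore, a negotiation with an exit strategy and no reachable deadlock satisfies (b).

\begin{lemma}
\label{lem:strategy}
There is a polynomial algorithm that either computes an exit strategy or correctly reports that $\N$ is unsound.
\end{lemma}
\begin{proof}
As long as possible, give the next rank to an unranked atom $n$ having an outcome $r$ such that all singleton sets $\X(n,a,r)$ consist of ranked atoms, and put $s(n)=r$. Assume that $\N$ is sound and some atom remains unranked. Take a large step containing this atom, and consider its last letter $(n,r)$ with an unranked atom. If $\X(n,a,r)=\{m\}$, then $m$ occurs later, and so is ranked. But then $n$ could have been ranked too. \qed
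\end{proof}

Fix an exit strategy. Write $n\to_a m$ if $(m,a)$ is plain and $\X(n,a,s(n))=\{m\}$. For $\kappa\colon K\to N$, let $S(\kappa)$ be the set of atoms reachable from $\kappa(K)$ by zero or more such edges. Observe that every inner atom of $S(\kappa)$ has an incoming edge from $S(\kappa)$.

\begin{definition}
A plain port $(m,a)$ is a {\em source} of $\kappa$ if $m\in S(\kappa)$ and no $n\in S(\kappa)$ satisfies $n\to_a m$. A set $Y$ of atoms {\em fits} $(\kappa,a)$ if, for every plain port $(m,a)$, we have $Y=\{m\}$ iff $(m,a)$ is a source of $\kappa$.
\end{definition}

\begin{lemma}
\label{lem:main}
Let $\N$ be sound, and let $x\neq x_f$ be a reachable marking of a widening, with position $\kappa$.
\begin{itemize}
\item[(1)] No inner atom of $S(\kappa)$ is enabled at $x$.
\item[(2)] If $x$ is stable, then $x(a)$ fits $(\kappa,a)$ for every agent $a$.
\end{itemize}
\end{lemma}
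\begin{proof}
Let $x_0\by{\sigma}x$. Extend $\sigma$ in $\N_D$ by a maximal sequence $\tau$ of selected outcomes. Let $F$ be the set of atoms of $\tau$, each of which occurs once. By Lemma \ref{lem:complete}, $\sigma\tau$ is a large step of $\N_D$ and a permutation of a large step $\rho$ of $\N$.

Let $(m,a)$ be a plain port. Applying (\ref{eq:count}) to $\sigma$ and to $\rho$, and using $\Delta(\rho)=\Delta(\sigma)+\Delta(\tau)$, we get $\iv{x(a)=\{m\}}+\Delta(\tau)=0$. That is,
\begin{equation}
\label{eq:balance}
\iv{x(a)=\{m\}}+|\{n\in F\mid n\to_a m\}|=\iv{m\in F}.
\end{equation}
So $F$ contains $\kappa(K)$ and is closed under the edges $\to_a$. Hence $S(\kappa)\subseteq F$.

(1) An inner atom $m\in S(\kappa)$ has an edge $n\to_a m$ with $n\in F$. By (\ref{eq:balance}), $a$ does not wait for $m$, and so $m$ is not enabled.

(2) By (\ref{eq:balance}) it suffices to prove $F=S(\kappa)$. Assume the contrary, and take $m\in F\setminus S(\kappa)$ of maximal rank. There is no edge to $m$ from $S(\kappa)$, which is closed, nor from $F\setminus S(\kappa)$, because edges decrease the rank. By (\ref{eq:balance}), we have $x(a)=\{m\}$ for every plain port $(m,a)$. If $m$ is inner, then it is enabled, contradicting stability. If $m$ is led, then $m\in\kappa(K)$, contradicting $m\notin S(\kappa)$. \qed
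\end{proof}

\section{Deciding Soundness and Computing Summaries}
\label{sec:alg}

\subsection{The stable graph}

We construct the stable markings of a widening $\N'$ without visiting the other markings. In this subsection $\N$ has an exit strategy, but need not be sound. The {\em width} $h$ of $\N'$ is the product, over all $p\in U$, of the number of distinct led targets of $p$ in $\N'$, counted as $1$ if there is none. The width of $\widehat\N$ is at most $k^u$, and that of $\N^W$ is at most $\size^{|W|}$.

Let $x\neq x_f$ be reached in $\N'$ by a nonempty sequence, and let $\kappa$ be its position. Call an atom {\em active} if it is inner and does not belong to $S(\kappa)$. Call a set {\em active} if it consists of one active atom.

\begin{definition}
The {\em phase} $\N[x]$ is the following deterministic negotiation. It has the active atoms, a new initial atom $\iota$ and a new final atom $\varphi$, the last two with one outcome each. The atom $\iota$ sends each agent $a$ to $x(a)$, and the active atoms keep their targets, except that in both cases inactive sets are replaced by $\{\varphi\}$. Active atoms not reachable from $\iota$ in the graph are deleted.
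\end{definition}

Let $M(x)$ be the set of large steps of $\N[x]$, with $\iota$ and $\varphi$ erased. These are the sequences of active letters that lead in $\N'$ from $x$ to a marking at which no agent waits for an active atom. Such a marking $y$ is an {\em exit} of $x$, and $M(x,y)$ is the set of words of $M(x)$ that lead to $y$.

The {\em exit sets} of an agent $a$ are the inactive sets among $x(a)$ and the targets of $a$ in $\N'$ at the active atoms of $\N[x]$. So every exit is composed of exit sets. We call $x$ {\em regular} if $\N[x]$ is sound and every exit set of every agent $a$ fits $(\kappa,a)$. By Proposition \ref{prop:det}, this is decidable in polynomial time.

\begin{lemma}
\label{lem:phase}
\begin{itemize}
\item[(1)] If $\N$ is sound, then $x$ is regular, and $M(x)$ is the set of maximal sequences of inner letters from $x$.
\item[(2)] Exits of regular markings are stable, and for each position there are at most $h$ of them altogether.
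\item[(3)] If $x$ is regular, then its exits $y$, and circuits for the sets $M(x,y)$ up to $\sim$, can be computed in time $h\cdot\poly$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem:main}(1), a sequence of inner letters from $x$ contains only active atoms. Let it lead to $y$. If $y$ is not stable, then it enables an active atom, and is not an exit. If $y$ is stable, then by Lemma \ref{lem:main}(2) every inner atom that some agent waits for lies in $S(\kappa)$, and so $y$ is an exit. Hence $M(x)$ consists of the maximal sequences.

Using the exit strategy, every sequence of inner letters can be extended to a maximal one. So $\N[x]$ satisfies (b), and it satisfies (a) because unreachable atoms were deleted. Every letter of $\N[x]$ thus occurs in a large step, and so every exit set of $a$ equals $y(a)$ for some exit $y$. It fits by Lemma \ref{lem:main}(2).

(2) Consider the markings $y$ such that every $y(a)$ is a nonempty target of $a$ that fits $(\kappa,a)$. They include all exits of regular markings with position $\kappa$. If $y$ enabled an inner atom, then all its ports would be sources. This is impossible, since inner atoms of $S(\kappa)$ have an incoming edge from $S(\kappa)$. If some port of $a$ is a source, then there is at most one choice for $y(a)$. Otherwise $a\in U$ and $y(a)$ is a led target. So there are at most $h$ such markings.

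(3) Compute a circuit for $M(x)$ by Proposition \ref{prop:det}. By the count in (2), at most $h$ markings $y$ are composed of exit sets; consider each in turn. If $x(a)$ is inactive, then, since $\N[x]$ is sound, $a$ is a party of none of its active atoms, and $y(a)=x(a)$. If $x(a)$ is active, then in every word of $M(x)$ the last letter with party $a$, and no other, sends $a$ to an inactive set.

So $M(x,y)$ consists of the words of $M(x)$ that avoid every letter sending some agent $a$ to an inactive set different from $y(a)$. Replace these letters by $\emptyset$ in the circuit. The marking $y$ is an exit iff the resulting language is nonempty, which is checked gate by gate. \qed
\end{proof}

\begin{definition}
The {\em stable graph} of $\N'$ is constructed as follows. Start with the node $x_0$, and consider every node $z$ and every step $z\by{e}x$.
\begin{itemize}
\item If $x=x_f$, add the node $x_f$ and an edge from $z$ to $x_f$ labeled by $e$.
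\item If $x$ is regular, add every exit $y$ of $x$, with an edge from $z$ to $y$ labeled by $e\cdot M(x,y)$.
\item Otherwise, the construction {\em fails}.
\end{itemize}
\end{definition}

By Lemma \ref{lem:phase}, there are at most $|N|^kh+2$ nodes, each with at most $h\size$ outgoing edges, and the construction takes time $|N|^kh^2\cdot\poly$. It does not fail if $\N$ is sound.

\begin{lemma}
\label{lem:nodes}
If the construction does not fail, then the nodes are exactly the reachable stable markings of $\N'$.
\end{lemma}
\begin{proof}
All nodes are reachable and stable. Conversely, let $z$ be a node and $z\by{w}z'$ with $z'$ stable. We show by induction on $|w|$ that $z'$ is a node. Let $w=e\,w'$ and $z\by{e}x$. If $x=x_f$ we are done, so let $x$ be regular.

If an active atom is enabled at $x$, then all its parties wait for it. Since $z'$ is stable, the atom occurs in $w'$, and its first occurrence can be moved to the front. Repeating this we get $w'\sim w_1w_2$, where $w_1$ consists of active letters and leads to a marking $y$ that enables no active atom. Since $\N[x]$ is sound, it enables $\varphi$ after $w_1$. So $y$ is an exit, hence a node, and the induction hypothesis applies to $y\by{w_2}z'$. \qed
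\end{proof}

\subsection{Deciding soundness}

A deadlock need only block the $k$ atoms that the leaders wait for. So it suffices to follow $k$ nondeterministic agents at a time.

\begin{theorem}
\label{thm:sound}
Soundness of weakly deterministic negotiations with $k$ leaders is decidable in time $\size^{O(k)}$.
\end{theorem}
\begin{proof}
Call a marking other than $x_f$ {\em $W$-blocked} if every led atom has a party in $D\cup W$ that is not ready for it. The algorithm checks three conditions.
\begin{itemize}
\item[(i)] Every atom is reachable from $n_0$ in the graph of $\N_D$.
\item[(ii)] The algorithm of Lemma \ref{lem:strategy} finds an exit strategy.
\item[(iii)] For every $W\subseteq U$ with $|W|\leq k$, the construction of the stable graph of $\N^W$ does not fail and produces no $W$-blocked node.
\end{itemize}
There are at most $(u+1)^k$ sets $W$, and each $\N^W$ has width at most $\size^k$. This gives the time bound. A sound negotiation satisfies all three conditions, the last one by Lemmas \ref{lem:phase}(1) and \ref{lem:guided}(2).

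Conversely, assume (i)--(iii). By (i) and (ii) it suffices to exclude deadlocks. Assume $x_0\by{\sigma}z$ in $\N$, where $z$ is a deadlock with position $\kappa$. For each atom of $\kappa(K)$ choose a party that is not ready for it, and let $W$ be the set of chosen agents that belong to $U$. In $\N^W$, the sequence $\sigma$ leads to a marking $z'$ that agrees with $z$ on $D\cup W$, and at which the same agents wait for the same inner atoms. So $z'$ is stable, and by Lemma \ref{lem:nodes} it is a node. The atoms of $\kappa(K)$ are blocked by the chosen agents, and every other led atom is blocked by a leader. Hence $z'$ is $W$-blocked, contradicting (iii). \qed
\end{proof}

\subsection{A summarization algorithm}

Let $\N$ be sound. Fix a linear order on its atoms, and let it be a topological order if $\N$ is acyclic. The least atom enabled at a stable marking is said to be {\em scheduled} there. A large step of a widening is {\em orderly} if it is a concatenation of blocks $e\,w$, where $e$ is a letter of the currently scheduled atom and $w$ is a maximal sequence of inner letters.

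By repeated application of Lemma \ref{lem:persist}, every large step of $\N$ is equivalent to an orderly one. Let $H(\N')$ be the stable graph of $\N'$, restricted to the edges of scheduled atoms and to the nodes that remain reachable. By Lemma \ref{lem:phase}(1), its paths from $x_0$ to $x_f$ spell exactly the orderly large steps of $\N'$. By Lemma \ref{lem:guided}(1), $\widehat\N$ has the same orderly large steps as $\N$. In the acyclic case we can use $\N^\emptyset$, which has width $1$.

\begin{lemma}
\label{lem:acyclic}
If $\N$ is acyclic, then $\N^\emptyset$ and $\N$ have the same orderly large steps, and $H(\N^\emptyset)$ is acyclic.
\end{lemma}
\begin{proof}
Let an initial occurrence sequence of $\N$ lead to $z\neq x_f$ in $\N$ and to $z'$ in $\N^\emptyset$. The two markings have the same position $\kappa$, and enable the same sequences of inner letters. So it suffices to show that, if they are stable, they schedule the same atom. All atoms enabled at either of them then lie in $\kappa(K)$. We show that the least atom $n$ of $\kappa(K)$ is enabled at $z$, and therefore at $z'$.

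The atom $n$ occurs in a sequence from $z$ to $x_f$. Starting at this occurrence, move to the latest earlier letter that shares a party with the current one, as long as there is such a letter. Each move follows an edge of the graph of $\N$ backwards. We end at an atom $m$ that is enabled at $z$ and has a path to $n$. Since $m\in\kappa(K)$ and the order is topological, we have $m=n$.

Finally, every edge of $H(\N^\emptyset)$ advances some leader in the graph of $\N$, and so there is no cycle. \qed
\end{proof}

State elimination on $H(\widehat\N)$ would take cubic time, and so would triple the exponent $k$. To avoid this we bound its {\em cycle rank} \cite{Eggan}. A graph has cycle rank $0$ if it is acyclic. It has cycle rank at most $t+1$ if every strongly connected component with a cycle has a node whose removal leaves a graph of cycle rank at most $t$.

\begin{lemma}
\label{lem:rank}
$H(\widehat\N)$ has cycle rank at most $|N|\,k^u$.
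\end{lemma}
\begin{proof}
Let $C$ be a strongly connected subgraph with a cycle. We claim that some atom is scheduled in $C$, and only at nodes with one and the same position. By Lemma \ref{lem:phase}(2) there are at most $k^u$ such nodes. After their removal fewer atoms are scheduled, and so the lemma follows by induction.

Let $n$ be the greatest atom scheduled in $C$, and let it be scheduled at $z$. Take a closed path from $z$ through all nodes of $C$, and a word $w$ spelled by it. Then $z\by{w}z$ in $\widehat\N$, and the led atoms of $w$ are the atoms scheduled in $C$. Connect two atoms of $w$ if they share a deterministic party, and call the connected components {\em groups}. We proceed in three steps.

(a) No agent takes part in two groups.\\
Let $w'$ be the subsequence of $w$ formed by one group, and let $x_0\by{\sigma}z\by{\tau}x_f$ in $\widehat\N$. For each $d\in D$, the word $w'|_d$ is empty or equal to $w|_d$. So $\sigma\,(w')^j\,\tau$ is a large step of $\N_D$ for every $j$. Take $j>|\sigma\tau|$. By Lemma \ref{lem:complete}, some permutation $\rho$ of this word is a large step of $\N$.

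Let $e$ be a letter of $w'$ with a party $p$. Let $d\in D$ be a common party of the atoms of the target to which $e$ sends $p$ in $\widehat\N$. In $\rho|_p$, each of the at least $j$ occurrences of $e$ is directly followed by a letter with party $d$. Since $j>|\sigma\tau|$, agent $d$ takes part in $w'$. Now read $w|_p$ cyclically. A letter that follows $e$ also has party $d$, and so it belongs to the group of $e$. Hence all letters of $w|_p$ do.

(b) There is only one group.\\
Otherwise, take a group not containing $n$. By (a), its first letter in $w$ is enabled at $z$. Since $z$ is stable, the atom of this letter is led. So it is scheduled somewhere in $C$, and is smaller than $n$. But $n$ is the least atom enabled at $z$.

(c) The claim holds.\\
The nonempty words $w|_d$, for $d\in D$, trace closed paths in the graph of $\N_D$. By (b), these combine into one closed path through all atoms of $w$. Since $\N_D$ is sound, Proposition \ref{prop:dom} yields an atom $m$ of $w$ whose parties include all deterministic agents that take part in $w$. Some leader does, and so $m$ is led and scheduled in $C$. The leaders outside $P_m$ do not move in $C$, and the others wait for $m$ wherever $m$ is scheduled. \qed
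\end{proof}

The proof also shows how to find the nodes to be removed: in each component, pick a scheduled atom whose nodes all have the same position.

\begin{lemma}
\label{lem:paths}
Consider a graph with $g$ nodes and edges, and of cycle rank at most $t$. Let every edge be labeled by a gate, and let every node $v$ have a gate $b_v$. Let $X_v$ be the union, over all paths from $v$ to any node $v'$, of the concatenation of the labels of the path followed by $b_{v'}$. Then gates for all $X_v$ can be built with $O((t+1)^2g)$ new gates.
\end{lemma}
\begin{proof}
We show by induction on $t$ that, after a preparation with $O(t^2g)$ gates that does not depend on the $b_v$, each choice of the $b_v$ costs $O((t+1)g)$ gates. Treat the components in reverse topological order. An edge $v\by{f}v'$ that leaves the current component is handled by replacing $b_v$ by $b_v\cup fX_{v'}$. If the component has no cycle, then $X_v=b_v$.

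Otherwise, let $c$ be the node to be removed from the component $C$. In the preparation, solve in $C-c$ the instance in which $b_v$ is the union of the labels of the edges from $v$ to $c$. This gives the languages $T_v$ of the paths from $v$ to their first visit to $c$. Put $T_c=\{\varepsilon\}$. Given arbitrary gates $b_v$, let $X'_v$ be the solution in $C-c$, and put $X'_c=\emptyset$. Then
$$X_c=\Big(\bigcup fT_v\Big)^*\Big(b_c\cup\bigcup fX'_v\Big)\qquad\text{and}\qquad X_v=X'_v\cup T_vX_c,$$
where both big unions range over the edges $c\by{f}v$ of $C$. So each level of the induction adds $O(g)$ gates to a solution, and $O(tg)$ gates to the preparation. \qed
\end{proof}

\begin{theorem}
\label{thm:sum}
Let $\N$ be a sound weakly deterministic negotiation with $k$ leaders and $u$ nondeterministic agents. A summary circuit for $\N$ can be computed in time $|N|^k\,k^{4u}\cdot\poly$. If $\N$ is acyclic, time $|N|^k\cdot\poly$ suffices.
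\end{theorem}
\begin{proof}
Construct $H(\widehat\N)$ together with circuits for its labels. For each $r\in R_{n_f}$, delete the edges labeled by the other outcomes of $n_f$, and apply Lemma \ref{lem:paths} with $b_{x_f}=\varepsilon$ and $b_v=\emptyset$ elsewhere. Up to $\sim$, the language $X_{x_0}$ is the set of orderly large steps ending with $(n_f,r)$, and so it equals $L_r$ up to $\sim$.

We have $g\leq|N|^kk^{2u}\cdot\poly$, and $t\leq|N|k^u$ by Lemma \ref{lem:rank}. Finding the components and the nodes to be removed takes time $g\cdot\poly$ per level. This gives the first bound. In the acyclic case use $H(\N^\emptyset)$ instead. Then $g\leq|N|^k\cdot\poly$, and $t=0$ by Lemma \ref{lem:acyclic}. \qed
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

In the constructions of this section, an atom has one outcome unless stated otherwise, and we identify it with its letter.

\subsection{The size of summaries}

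A circuit is a context-free grammar, and grammars are poor at copying. The next lemma follows the method of Ellul et al.\ \cite{EKSW} and Filmus \cite{Filmus}.

\begin{lemma}
\label{lem:copy}
Let $V$ be a finite set, $t\geq1$, and $L=\{w_v\mid v\in V^t\}$ a set of words of equal length in which $3t$ positions are marked. Assume the following.
\begin{itemize}
\item For $1\leq j\leq t$, each of the letters of $w_v$ at the $j$-th, $(t+j)$-th and $(2t+j)$-th marked position determines $v_j$.
\item Every factor of a word $w_v$ that covers two marked positions contains a letter that occurs in the words of $L$ at only one position.
\end{itemize}
Then every circuit having a gate with language $L$ has at least $|V|^t$ gates.
\end{lemma}
\begin{proof}
Fix $v$. We descend from the gate for $L$, maintaining a gate with language $G$ and a factorization $w_v=\alpha\beta\gamma$ such that $\beta\in G$ and $\alpha G\gamma\subseteq L$. Initially $\beta=w_v$. As long as $\beta$ covers more than $2t$ marked positions, the gate is not an input. It is not a star either, since $L$ is finite. At a union we move to an argument containing $\beta$. At a concatenation we move to a factor covering at least half of the marked positions of $\beta$.

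We stop with a word $\beta$ that covers between $t+1$ and $2t$ consecutive marked positions. So, for every $j$, one of the three positions determining $v_j$ lies inside $\beta$, and one lies outside.

Assume that $v$ and $v'$ stop at the same gate, with $w_{v'}=\alpha'\beta'\gamma'$. Then $\alpha\beta'\gamma=w_{v''}$ for some $v''$, and $|\beta'|=|\beta|$. The positions outside $\beta$ give $v''=v$. The second assumption, applied to $\beta'$, gives $|\alpha'|=|\alpha|$, and so the positions inside $\beta'$ give $v''=v'$. Hence different tuples stop at different gates. \qed
\end{proof}

\begin{theorem}
\label{thm:lower}
\begin{itemize}
\item[(1)] For all $k\geq1$ and $\mu\geq2$ there is a sound, acyclic, weakly deterministic negotiation with $k$ leaders, one nondeterministic agent and $(2\mu+1)k+2$ atoms, whose summary circuits have at least $\mu^k$ gates.
\item[(2)] For all $k\geq2$ and $u\geq1$ there is a sound weakly deterministic negotiation with $k$ leaders, $u$ nondeterministic agents and $(2k+3)u+2$ atoms, whose summary circuits have at least $k^u$ gates.
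\end{itemize}
\end{theorem}
\begin{proof}
(1) Let $|V|=\mu$. The agents are $\ell_1,\ldots,\ell_k$ and $p$. For every $i$ there is an atom $c_i$ with set of outcomes $V$, and there are atoms $m_{i,v}$ and $m'_{i,v}$ for $v\in V$. All of them have the parties $\ell_i$ and $p$. The leader $\ell_i$ goes from $n_0$ to $c_i$ and, after outcome $v$, on to $m_{i,v}$, $m'_{i,v}$ and $n_f$. After $n_0$, agent $p$ runs through the targets
$$\{c_1\},\ldots,\{c_k\},\ Y_1,\ldots,Y_k,\ Y'_1,\ldots,Y'_k,\ \{n_f\},$$
where $Y_i=\{m_{i,v}\mid v\in V\}$ and $Y'_i=\{m'_{i,v}\mid v\in V\}$. The negotiation is acyclic and weakly deterministic. Its maximal initial occurrence sequences are the words
$$w_v=n_0\,(c_1,v_1)\cdots(c_k,v_k)\;m_{1,v_1}\cdots m_{k,v_k}\;m'_{1,v_1}\cdots m'_{k,v_k}\,n_f\qquad(v\in V^k),$$
and so it is sound. Since $p$ takes part in all atoms, each $w_v$ is equivalent only to itself. So a summary circuit has a gate for exactly this language. Apply Lemma \ref{lem:copy}, marking all positions but the first and the last.

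(2) The agents are leaders $\ell_i$, for $i\in\Z_k$, and $p_1,\ldots,p_u$. For $1\leq j\leq u$, the atom $c_j$ has $p_j$ and all leaders as parties, and $\Z_k$ as set of outcomes. There are $2u$ {\em rounds}, and rounds $j$ and $u+j$ belong to $p_j$. Round $t$ has an atom $b_t$ whose parties are all leaders, and atoms $m_{t,i}$ whose parties are $\ell_i$ and the owner of the round. Whatever the outcomes, $\ell_i$ follows the route
$$n_0,\ c_1,\ldots,c_u,\ b_1,m_{1,i},\ \ldots,\ b_{2u},m_{2u,i},\ n_f.$$
The target of $p_j$ is $\{c_j\}$ after $n_0$, it is $N_{p_j,\ell_v}$ after $(c_j,v)$, and it is $N_{p_j,\ell_{i+1}}$ after $m_{t,i}$.

If $c_j$ had outcome $v_j$, then a round $t$ of $p_j$ can only be executed as
$$b_t\;m_{t,v_j}\,m_{t,v_j+1}\cdots m_{t,v_j+k-1},$$
and it leaves $p_j$ with the target $N_{p_j,\ell_{v_j}}$ again. So every reachable marking but $x_f$ enables exactly one atom, the negotiation is sound, and it has one large step $w_v$ for each $v\in\Z_k^u$. Again $w_v$ is equivalent only to itself. Mark the letters of the atoms $c_j$, and the letter following each $b_t$. A factor covering two marked positions contains a letter of some $c_j$ or $b_t$, and so Lemma \ref{lem:copy} applies. \qed
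\end{proof}

For fixed $k$, part (1) gives $\Omega(|N|^k)$ gates. Part (2) shows that with cycles two leaders already force exponential size, although soundness is then polynomial.

\begin{corollary}
For every $k$ there is a sound, acyclic, weakly deterministic negotiation with $5k+2$ atoms such that every reduction to its summary by the merge, shortcut, useless arc and iteration rules of \cite{ED13,DEH} has length at least $2^{k/2}-1$.
\end{corollary}
\begin{proof}
Take $\mu=2$ in Theorem \ref{thm:lower}(1), and a reduction of length $T$. The summary has one outcome, and no rule decreases the total number of outcomes by more than one. So there are never more than $T+1$ outcomes. An application of a rule creates at most as many gates as there are outcomes. Counting the input gates, we get a summary circuit with at most $(T+1)^2$ gates. \qed
\end{proof}

Algorithms that inspect the transformers face an obstacle too.

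\begin{theorem}
\label{thm:np}
Consider sound, acyclic, weakly deterministic negotiations with one nondeterministic agent, which has three internal states, while all other agents have one. Deciding if a given pair of states belongs to the summary is NP-complete.
\end{theorem}
\begin{proof}
For membership, guess a large step, in which no atom occurs twice, and the intermediate states.

For hardness, take a CNF formula with $k$ variables and nonempty clauses, and list its literal occurrences clause by clause. We modify the negotiation of Theorem \ref{thm:lower}(1) for $V=\{0,1\}$. Instead of $m_{i,v}$ and $m'_{i,v}$, the $j$-th occurrence has two atoms $o_{j,0},o_{j,1}$, whose parties are $p$ and the leader of its variable. After choosing $v$ at $c_i$, leader $\ell_i$ visits the atoms $o_{j,v}$ for the occurrences of its variable, in order. After $c_1,\ldots,c_k$, agent $p$ runs through all targets $\{o_{j,0},o_{j,1}\}$, in order. We may assume that every variable occurs. The negotiation is sound, and has one large step for each assignment.

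The states of $p$ are {\em open}, {\em true} and {\em failed}. The transformer of $o_{j,v}$ changes {\em open} to {\em true} if the value $v$ satisfies the literal. If the literal is the last of its clause, it then maps {\em true} to {\em open} and {\em open} to {\em failed}. No other changes occur. The summary relates {\em open} to {\em open} iff the formula is satisfiable. \qed
\end{proof}

\subsection{Soundness with many leaders}

In Theorem \ref{thm:lower}(2), a nondeterministic agent carries a value through a round by returning to the leader it started from. If each atom of the round hands over from one leader to another, the agent can also apply a function to this value.

\begin{theorem}
\label{thm:pspace}
The soundness problem for weakly deterministic negotiations is PSPACE-complete.
\end{theorem}
\begin{proof}
Membership holds for all negotiations \cite{ED13}. For hardness we use the PSPACE-complete problem of deciding if given deterministic finite automata accept a common word \cite{Kozen}. Let the automata be indexed by $i\in\Z_t$, with $t\geq2$. We may assume that they have the same alphabet $\Gamma$, the same set of states $\Z_\mu$, and initial state $0$. Let $\delta_i$ and $F_i$ be their transition functions and accepting sets.

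\smallskip\noindent{\em The construction.}
For each $i$ there is a nondeterministic agent $p_i$, a deterministic agent $g_i$, and deterministic agents $d_{i,q},d'_{i,q}$ for $q\in\Z_\mu$. Besides $n_0$ and $n_f$, there is an atom $c$ with all deterministic agents as parties and with outcomes $\Gamma\cup\{\texttt{stop}\}$. The remaining atoms, for $\gamma\in\Gamma$, are:
$$\begin{array}{l@{\qquad}l@{\qquad}l}
\text{atom} & \text{parties} & \text{target of } p_i\\ \hline
m_{i,\gamma,q} & p_i,\ d'_{i,q},\ \text{all } d_{i,q'} \text{ with } \delta_i(q',\gamma)=q & N_{p_i,\,d'_{i,q+1}}\\
m'_{i,q} & p_i,\ d'_{i,q},\ d_{i,q} & N_{p_i,\,d_{i,q+1}}\\
\mathit{yes}_i & p_i,\ g_i,\ \text{all } d_{i,q} \text{ with } q\in F_i & N_{p_i,\,g_{i+1}}\\
\mathit{no}_i & p_i,\ g_{i+1},\ \text{all } d_{i,q} \text{ with } q\notin F_i & N_{p_i,\,g_i}
\end{array}$$
After $n_0$, agent $p_i$ has the target $N_{p_i,d_{i,0}}$, and the deterministic agents go to $c$. From there they follow these routes:
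$$\begin{array}{l@{\qquad}l@{\qquad}l}
\text{agent} & \text{after } (c,\gamma) & \text{after } (c,\texttt{stop})\\ \hline
d_{i,q} & m_{i,\gamma,\delta_i(q,\gamma)},\ m'_{i,q},\ c & \mathit{yes}_i \text{ if } q\in F_i, \text{ else } \mathit{no}_i; \text{ then } n_f\\
d'_{i,q} & m_{i,\gamma,q},\ m'_{i,q},\ c & n_f\\
g_i & c & \mathit{no}_{i-1},\ \mathit{yes}_i,\ n_f
\end{array}$$
The negotiation has polynomial size and is weakly deterministic. For a tuple $\bar q=(q_i)_{i\in\Z_t}$ of states, let $x[\bar q]$ be the marking at which all deterministic agents wait for $c$, and each $p_i$ has the target $N_{p_i,d_{i,q_i}}$. It enables only $c$. The atom $n_0$ leads to $x[0,\ldots,0]$.

\smallskip\noindent{\em Reading a letter.}
Let $(c,\gamma)$ occur at $x[\bar q]$. Until $c$ is enabled again, agents with different indices act independently. Fix $i$, and let $q=\delta_i(q_i,\gamma)$. Agent $p_i$ must start with the atom that $d_{i,q_i}$ waits for, which is $m_{i,\gamma,q}$. It is then forced through
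$$m_{i,\gamma,q},\ m_{i,\gamma,q+1},\ \ldots,\ m_{i,\gamma,q+\mu-1},$$
each of which is enabled in its turn. Now its target is $N_{p_i,d'_{i,q}}$, and all $d_{i,q'}$ and $d'_{i,q'}$ wait for $m'_{i,q'}$. So it continues with $m'_{i,q},\ldots,m'_{i,q+\mu-1}$, and ends with the target $N_{p_i,d_{i,q}}$. Therefore every execution reaches, without deadlock, the marking $x[\bar q']$ with $q'_i=\delta_i(q_i,\gamma)$ for all $i$.

\smallskip\noindent{\em Stopping.}
Let $(c,\texttt{stop})$ occur at $x[\bar q]$. Before $n_f$, each of the atoms $\mathit{yes}_i$ and $\mathit{no}_i$ must occur once, subject exactly to the following constraints. Agent $g_i$ requires $\mathit{no}_{i-1}$ before $\mathit{yes}_i$. Agent $p_i$ requires $\mathit{yes}_i$ before $\mathit{no}_i$ if $q_i\in F_i$, and the opposite order otherwise.

These constraints orient the edges of a cycle of length $2t$, and they form a directed cycle iff $q_i\in F_i$ for all $i$. In that case we have reached a deadlock. Otherwise every execution can be continued until all $2t$ atoms have occurred, and then $n_f$ is enabled.

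\smallskip
So (b) holds iff the automata accept no common word. In that case (a) holds too, since every atom occurs in a large step that reads at most one letter of $\Gamma$. As PSPACE is closed under complement, the result follows. \qed
\end{proof}

\section{Conclusions}
\label{sec:conc}

Weak determinism alone does not make negotiations tractable: soundness remains PSPACE-complete, and symbolic summaries have exponential size even without cycles. What makes them tractable is a small number of leaders. With one leader both problems are polynomial. With any fixed number, soundness is polynomial, and so is summarization if the negotiation is acyclic or has logarithmically many nondeterministic agents.

The exponent of $|N|$ in Theorem \ref{thm:sum} is optimal up to an additive constant. For the second factor a gap remains between $k^u$ and $k^{4u}$. Also, our algorithm is not itself a system of local rules. We do not know if there is a natural complete system for cyclic weakly deterministic negotiations. By Theorem \ref{thm:lower}, any system based on union, concatenation and star would need exponentially many operations.

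\medskip\noindent{\bf\em Related work.}
The closest results are the polynomial summarization algorithms for deterministic negotiations of Desel, Esparza and Hoffmann \cite{DEH} and of Esparza, Muscholl and Walukiewicz \cite{EMW}. The latter paper proves that in a sound deterministic negotiation exactly one reachable marking enables a given atom and no other. Lemma \ref{lem:main} extends this kind of uniqueness to nondeterministic agents and widenings, by a counting argument. The same paper observes that analyses which depend on the order of concurrent atoms can be NP-hard. In Theorem \ref{thm:np}, such an order is imposed by a nondeterministic agent.

Esparza, Kuperberg, Muscholl and Walukiewicz \cite{EKMW} call our class {\em very weakly non-deterministic}. They show that soundness is NL-complete for deterministic negotiations, and polynomial for a class of acyclic negotiations that contains the acyclic weakly deterministic ones. They also prove co-NP-completeness when only $\N_D$ is required to be acyclic. Theorem \ref{thm:pspace} shows that this upper bound does not extend to arbitrary cycles unless co-NP $=$ PSPACE. It also holds for their notion of soundness, which omits condition (a). The idea of comparing $\N$ with $\N_D$, and of examining few nondeterministic agents at a time, comes from their treatment of the acyclic case.

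Exit strategies are a variant of the attractor strategies of Esparza and Hoffmann \cite{EH}, who also note that the cyclic weakly deterministic case of soundness is open. The word ``leader'' is used informally in \cite{ED13}. Eliminating states in an order given by the cycle rank goes back to Eggan \cite{Eggan}.

\end{document}
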